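# A short proof of the soundproof approximation theorem of Bresch, Klein and Liu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Klein and Liu proved that a soundproof model captures the mean flows and internal waves of a weakly stratified compressible fluid, with or without initial acoustic waves. We derive both parts of their theorem from one $L^2$ energy estimate. A linear corrector replaces their two-step comparison through an intermediate model. A spectral gap inequality replaces their analysis of wave interactions. The resulting bound has no Fourier truncation and no truncation error. An appendix, not needed for their theorem, treats acoustic waves of order one.

## 1. The theorem

### 1.1 The equations

We work on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with vertical coordinate $z$. Fix constants $A,B,C,\varpi_0>0$, exponents $\mu,\nu>0$ with $\mu+2\nu=1$, and smooth odd periodic functions $G,\widetilde G,\overline H$ of $z$. For $0<\varepsilon<1$ put

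$$
\eta=\varepsilon^{1-\nu}=\varepsilon^{\mu+\nu},\qquad g=CG+\varepsilon^\mu\overline H,\qquad \Phi(z)=\int_0^z g .
$$

The function $\Phi$ is periodic because $g$ is odd.

The unknown is $U=(q,h,u)$, where the velocity $u=(v,w)$ has vertical component $w$. We write $V=(h,u)$ and $D=\partial_t+u\cdot\nabla$. The compressible system of [BKL], where $q,h$ are called $\widetilde q,\widetilde{\mathcal H}$, is

$$
\begin{aligned}
A\,Dq+\varepsilon^{-1}\operatorname{div}u&=Agw-\varpi_0^{-1}(q-\Phi)\operatorname{div}u,\\
B\,Dh-\varepsilon^{-\nu}w&=B\widetilde Ghw,\\
\vartheta\,Du+\varepsilon^{-1}\nabla q+\varepsilon^{-\nu}he_3&=0,
\end{aligned}\tag{E}
$$

with $\vartheta=C+\varepsilon^\mu\widetilde G\,\overline H+\eta\widetilde Gh$. The two reduced models are

$$
\begin{aligned}
\operatorname{div}u&=\kappa Agw,\\
B\,Dh-\varepsilon^{-\nu}w&=B\widetilde Ghw,\\
C\,Du+\nabla p+\varepsilon^{-\nu}he_3&=0,\qquad \textstyle\int p=0 .
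\end{aligned}\tag{S}
$$

For $\kappa=0$ this is the *soundproof model*, whose solution we call $(p_s,V_s)$. For $\kappa=\varepsilon$ it is the *intermediate model*, with solution $(p_m,V_m)$. As in [BKL], $q,p,v$ are even in $z$ and $h,w$ are odd. These symmetries propagate by uniqueness.

Set $a=A/(1+\varepsilon(q-\Phi)/\varpi_0)$. Multiplying the first equation of (E) by $a/A$ gives the symmetric form

$$
M\,DU+\varepsilon^{-1}LU=MF, \tag{1}
$$

where

$$
M=\operatorname{diag}(a,B,\vartheta,\vartheta,\vartheta),\quad
LU=(\operatorname{div}u,\,-\eta w,\,\nabla q+\eta he_3),\quad
F=(gw,\,\widetilde Ghw,\,0).
$$

The operator $L$ is skew-adjoint and has constant coefficients.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_j$ for the $H^j$ norm. The Leray projection is $\mathbb P=I-\nabla\Delta^{-1}\operatorname{div}$, where $\Delta^{-1}$ annihilates constants.

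### 1.2 The waves

Let $M_0=\operatorname{diag}(A,B,C,C,C)$. The operator $M_0^{-1}L$ is skew-adjoint for $\langle M_0\cdot,\cdot\rangle$. On the Fourier mode $k=(k_h,k_z)\in2\pi\mathbb Z^3$, its eigenvalues are $0$ and the numbers $i\omega$ with

$$
\omega^4-\Big(\frac{|k|^2}{AC}+\frac{\eta^2}{BC}\Big)\omega^2+\frac{\eta^2|k_h|^2}{ABC^2}=0. \tag{2}
$$

Both roots $\omega^2$ are nonnegative, and the left side is nonpositive at $\omega^2=|k|^2/(AC)$. So the larger root satisfies

$$
\frac{|k|^2}{AC}\le\omega_+^2\le\frac{|k|^2}{AC}+\frac{\eta^2}{BC}. \tag{3}
$$

The *acoustic waves* are the eigenfunctions with $k\ne0$ and $\omega=\pm\omega_+$. The other eigenfunctions are the *mean flows* ($\omega=0$) and the *internal waves*.

Let $U^{\rm aw}$ be the orthogonal projection of $U$ onto the acoustic waves. Then $U^{\rm sl}=U-U^{\rm aw}$ is the sum of the mean flows and internal waves in $U$. Let $V^{\rm sl}$ be its $(h,u)$ part. In [BKL] this decomposition is made for $A=B=C=1$, and $V^{\rm sl}$ is written $\mathcal P_{\rm rd}(U^{\rm mf}_\varepsilon+U^{\rm gw}_\varepsilon)$.

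### 1.3 Statement

Fix $0<\sigma\le\mu$. At each time define

$$
Z=(\varepsilon^\sigma\partial_t,\nabla),\qquad [\![f]\!]_j^2=\sum_{|\alpha|\le j}\|Z^\alpha f\|^2 .
$$

Time derivatives at $t=0$ are computed from (E). We assume that the data for (S) satisfy their divergence constraints and that, for some $\Lambda\ge1$,

$$
[\![U(0)]\!]_3\le\Lambda,\qquad \Lambda^{-1}\le M(0)\le\Lambda,\qquad \|V_s(0)\|_3,\ \|V_m(0)\|_3\le\Lambda . \tag{H}
$$

These are the hypotheses of both Theorems 2 and 3 of [BKL]. The condition on $M(0)$ expresses hyperbolicity. It is tacit in [BKL], whose energies have the weights $a$ and $\vartheta$. For small $\varepsilon$ it follows from the first condition, after enlarging $\Lambda$.

Constants in $\lesssim$ depend only on $\Lambda$ and the fixed coefficients. Put

$$
\delta=\varepsilon^{\max\{\mu-\nu,\ \mu-\sigma\}},\qquad\text{so that}\qquad \varepsilon\le\eta\le\varepsilon^\mu\le\delta\le\varepsilon^{\mu-\sigma}\le1 .
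$$

**Theorem 1.** *Assume (H). There is $T>0$, depending only on $\Lambda$ and the fixed coefficients, such that the three systems have unique solutions on $[0,T]$. These are continuous in time with values in $H^2$, and*

$$
[\![U]\!]_3+\|V_s\|_3+\|V_m\|_3\lesssim1,\qquad \|p_s\|_4+\|p_m\|_4\lesssim\varepsilon^{-\nu}.
$$

*Moreover,*

$$
\sup_{[0,T]}\|U-(\varepsilon p_s,V_s)\|\lesssim\delta+\|V_m(0)-V_s(0)\|+\|U(0)-(\varepsilon p_m,V_m)(0)\|, \tag{a}
$$

$$
\sup_{[0,T]}\|V^{\rm sl}-V_s\|\lesssim\delta+\varepsilon^{1-\sigma}+\|V^{\rm sl}(0)-V_s(0)\| . \tag{b}
$$

### 1.4 Previous work and what is new

The main theorem of [BKL] has two parts. The first, their Theorem 2, is the existence statement together with (a). The second, their Theorem 3, allows initial acoustic waves. It says that if $V_s(0)$ carries the initial mean flows and internal waves, then

$$
\sup_{[0,T]}\|T_K(V^{\rm sl}-V_s)\|^2\le C_K(\varepsilon^{2\mu-2\sigma}+\varepsilon)+\mathrm{Err}_K . \tag{4}
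$$

Here $T_K$ is the truncation to $|k_h|,|k_z|\le K$, and $\mathrm{Err}_K\to0$ as $K\to\infty$, uniformly in $\varepsilon$.

Estimate (b) implies (4), as we check in Section 5.2. It needs no truncation, has no term $\mathrm{Err}_K$, and has a better rate when $\sigma>\nu$.

I know of no other proof of the theorem of [BKL]. Limits of other classes of three-scale hyperbolic systems are treated in [CJS, SX, DDM], and a viscous hydrostatic problem with three time scales in [LL].

Our proof differs from that of [BKL] in two ways.

1. For (a), [BKL] compares (E) with the intermediate model, and then that model with the soundproof model. The second comparison needs an elliptic estimate for the difference of the pressures. We add a gradient of size $\varepsilon$ to $u_s$ and make one comparison. The same corrector yields the existence of the intermediate model, whose evolution is never used.

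2. For (4), [BKL] expands the eigenvalues and eigenvectors of three operators, filters by two wave groups, truncates, and analyses resonances. We observe that (H) forces $\|U^{\rm aw}\|\lesssim\varepsilon^{1-\sigma}$, which is below the error allowed in (4). So (b) follows in a few lines from the estimate that gives (a).

The remaining ideas are known. The weighted space-time norm and the choice between two energy weights in Section 4 come from [BKL]; see also [CJS] for such norms. Comparing $q$ with $\varepsilon p_s$ goes back to [KM]. Controlling fast waves by time derivatives is the bounded derivative principle of [BK]. No result of [BKL] is used.

## 2. Standard tools

Besides Sobolev embedding, elliptic regularity and Friedrichs' mollifier lemma, we quote one theorem, and only for fixed $\varepsilon$.

**Local existence** ([K]; [M, Theorems 2.1 and 2.2]). A quasilinear symmetric hyperbolic system on $\mathbb T^3$ with smooth coefficients, and with $H^3$ data in its domain of hyperbolicity, has a unique local solution in $C_tH^3\cap C^1_tH^2$. The solution continues as long as its $H^3$ norm stays bounded and it stays in a compact subset of that domain.

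**Products.** If $|\beta|+|\gamma|\le2$, then $\|Z^\beta f_1\,Z^\gamma f_2\|\lesssim[\![f_1]\!]_2[\![f_2]\!]_2$. To see this, use $H^2\subset L^\infty$ if $\beta$ or $\gamma$ is zero, and $H^1\subset L^4$ otherwise. Leibniz's rule then gives, for $j=2,3$ and $|\alpha|\le3$,

$$
[\![f_1f_2]\!]_j\lesssim[\![f_1]\!]_j[\![f_2]\!]_j,\qquad
\|[Z^\alpha,f_1]f_2\|\lesssim[\![Zf_1]\!]_2[\![f_2]\!]_2 . \tag{5}
$$

The same holds with space derivatives only. An integration by parts therefore gives, for smooth $f$,

$$
|\langle u\cdot\nabla f,f\rangle_{H^3}|\lesssim\|u\|_3\|f\|_3^2 . \tag{6}
$$

**Energy identity.** Let $M$ be any positive diagonal matrix field, with $M$ and $u$ Lipschitz in space and time. Suppose $W\in C_tL^2$ solves $M\,DW+\varepsilon^{-1}LW=f$ with $f\in L^\infty_tL^2$. Then

$$
\frac d{dt}\langle MW,W\rangle=\langle(DM+M\operatorname{div}u)W,W\rangle+2\langle f,W\rangle . \tag{7}
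$$

For smooth $W$ this is integration by parts, since $\langle LW,W\rangle=0$. In general, divide the equation by $M$ and mollify in space. The commutators tend to zero in $L^2$ by Friedrichs' lemma.

## 3. Existence on a uniform time interval

### 3.1 The compressible system

System (1) is symmetric hyperbolic, so it has a local solution. By the equation, $\partial_t^jU\in C_tH^{3-j}$ for $j\le3$. Consider the maximal time interval on which

$$
[\![U]\!]_3\le2\Lambda^2,\qquad (2\Lambda)^{-1}\le M\le2\Lambda . \tag{8}
$$

On this interval, the formulas for $a$ and $\vartheta$, the chain rule and (5) give

$$
[\![M-M_0]\!]_3\lesssim\varepsilon^\mu,\qquad [\![DU]\!]_2\lesssim\varepsilon^{-\sigma}. \tag{9}
$$

In particular $|\partial_tM|+|\nabla M|\lesssim\varepsilon^{\mu-\sigma}\le1$. For $|\alpha|\le3$,

$$
M\,DZ^\alpha U+\varepsilon^{-1}LZ^\alpha U=Z^\alpha(MF)-[Z^\alpha,M]DU-M[Z^\alpha,u]\cdot\nabla U .
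$$

By (5) and (9), the right side has $L^2$ norm $\lesssim1+\varepsilon^{\mu-\sigma}\lesssim1$. So (7) and (H) give

$$
[\![U(t)]\!]_3^2\le2\Lambda\big(\Lambda^3+O(t)\big),\qquad |M(t)-M(0)|\lesssim t .
$$

The inequalities (8) therefore remain strict up to a time $T$ independent of $\varepsilon$. By the continuation criterion, the solution exists on $[0,T]$ and satisfies (8) and (9) there.

### 3.2 The corrector

Let $\phi_\kappa=e^{-\kappa A\Phi}$. The constraint in (S) is equivalent to $\operatorname{div}(\phi_\kappa u)=0$. For a divergence-free field $y$, define

$$
Ry=\nabla\psi,\qquad \operatorname{div}(\phi_\varepsilon\nabla\psi)=A\phi_\varepsilon g\,y_3=-\varepsilon^{-1}\operatorname{div}(\phi_\varepsilon y).
$$

The right side has mean zero, and the equation is elliptic uniformly in $\varepsilon$. So $R$ is a well-defined linear operator, independent of time, and

$$
\|Ry\|_{j+1}\lesssim\|y\|_j\quad(0\le j\le3),\qquad \operatorname{div}\big(\phi_\varepsilon(y+\varepsilon Ry)\big)=0 . \tag{10}
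$$

Conversely, suppose $\operatorname{div}(\phi_\varepsilon u)=0$ and let $y=\mathbb Pu$. Then $u-y-\varepsilon Ry$ is a gradient $\nabla\chi$ with $\operatorname{div}(\phi_\varepsilon\nabla\chi)=0$, so it vanishes.

### 3.3 The two reduced models

By Section 3.2, for $\kappa\in\{0,\varepsilon\}$ the system (S) is equivalent to

$$
B(\partial_th+u\cdot\nabla h-\widetilde Ghw)=\varepsilon^{-\nu}w,\qquad
C\partial_ty+\mathbb P(Cu\cdot\nabla u+\varepsilon^{-\nu}he_3)=0,
$$

where $y$ is divergence free and $u=y+\kappa Ry$.

Take the Galerkin approximation on the Fourier modes $|k|\le n$, and pair it with $(h,y)$ in $H^3$. The two terms containing $\varepsilon^{-\nu}$ cancel, except for $\kappa\varepsilon^{-\nu}\langle(Ry)_3,h\rangle_{H^3}$, and $\kappa\varepsilon^{-\nu}\le1$. The transport terms are bounded by (6) and by $\|u\cdot\nabla Ry\|_3\lesssim\|y\|_3^2$. Hence $E=B\|h\|_3^2+C\|y\|_3^2$ satisfies $E'\lesssim E+E^{3/2}$. After decreasing $T$, we get

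$$
\|V\|_3\lesssim1,\qquad \|\partial_tV\|_2\lesssim\varepsilon^{-\nu}\qquad\text{on }[0,T], \tag{11}
$$

uniformly in $n$ and $\varepsilon$. For fixed $\varepsilon$, the Arzelà–Ascoli theorem gives a subsequence converging in $C_tH^2$. Its limit is a solution satisfying (11). The same pairing in $L^2$, applied to the difference of two solutions, gives uniqueness.

The pressure solves

$$
-\operatorname{div}(\phi_\kappa\nabla p)=\operatorname{div}\big(\phi_\kappa(Cu\cdot\nabla u+\varepsilon^{-\nu}he_3)\big).
$$

The right side contains only first derivatives of $V$, because

$$
\operatorname{div}(u\cdot\nabla u)=\operatorname{tr}\big((\nabla u)^2\big)+u\cdot\nabla(\kappa Agw).
$$

Elliptic regularity, applied to the pressure equation and to its time derivative, gives

$$
\|p\|_4\lesssim\|u\|_3^2+\varepsilon^{-\nu}\|h\|_3\lesssim\varepsilon^{-\nu},\qquad \|\partial_tp\|_2\lesssim\varepsilon^{-2\nu}. \tag{12}
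$$

This proves the existence statement of Theorem 1.

## 4. The stability estimate

**Proposition 2.** *Uniformly in $c\in\mathbb R$,*

$$
\sup_{[0,T]}\|U-(c,V_s)\|\lesssim\delta+\|U(0)-(c,V_s(0))\| .
$$

*Proof.* Here $D=\partial_t+u\cdot\nabla$ always uses the compressible velocity. Put

$$
u^*=u_s+\varepsilon Ru_s,\qquad W=U-(c+\varepsilon p_s,\ h_s,\ u^*).
$$

By (10)–(12), $W$ differs from $U-(c,V_s)$ by $O(\eta)$ in $L^2$. So it suffices to estimate $W$. The purpose of the corrector is the exact identity

$$
\varepsilon^{-1}\operatorname{div}u^*=Agw^* .
$$

Choose $\rho=\vartheta$ if $\nu\le\sigma$, and $\rho=C$ otherwise. Let $M_\rho=\operatorname{diag}(a,B,\rho,\rho,\rho)$. Equation (1), the soundproof equations and the identity above give

$$
M_\rho DW+\varepsilon^{-1}LW=(f_1,f_2,f_3),
$$

where

$$
\begin{aligned}
f_1&=Ag(w-w^*)+(a-A)gw-\varepsilon a\,Dp_s,\\
f_2&=B\widetilde G(hw-h_sw_s)-B(u-u_s)\cdot\nabla h_s+\eta(Ru_s)_3,\\
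f_3&=-C(u-u_s)\cdot\nabla u_s-\varepsilon C\,DRu_s+\big[(\rho-\vartheta)Du+(C-\rho)Du^*\big].
\end{aligned}
$$

The functions $U$, $V_s$ and $\nabla V_s$ are uniformly bounded, and $\|V-V_s\|\lesssim\|W\|+\varepsilon$. By (9)–(12),

$$
\|a-A\|\lesssim\varepsilon^\mu,\qquad \varepsilon\|Dp_s\|\lesssim\varepsilon^{1-2\nu}=\varepsilon^\mu,\qquad \varepsilon\|DRu_s\|\lesssim\eta .
$$

So every term outside the square bracket has $L^2$ norm $\lesssim\|W\|+\varepsilon^\mu$.

If $\nu\le\sigma$, the bracket is $(C-\vartheta)Du^*$, of norm $\lesssim\varepsilon^{\mu-\nu}=\delta$. Otherwise it is $(C-\vartheta)Du$, of norm $\lesssim\varepsilon^{\mu-\sigma}=\delta$.

The matrices $M_\rho$, $M_\rho^{-1}$ and $DM_\rho$ are uniformly bounded. So (7) gives

$$
\frac d{dt}\langle M_\rho W,W\rangle\lesssim\langle M_\rho W,W\rangle+\delta^2,
$$

and Gronwall's inequality finishes the proof. ∎

## 5. Conclusion

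### 5.1 Proof of (a) and (b)

For (a), take $c=0$ in Proposition 2. Then use the triangle inequality and $\varepsilon\|p_s\|+\varepsilon\|p_m(0)\|\lesssim\eta\le\delta$.

For (b), equations (1) and (9) give, on $[0,T]$,

$$
\|LU\|=\varepsilon\|M(F-DU)\|\lesssim\varepsilon^{1-\sigma}.
$$

By (3), every acoustic eigenvalue of $M_0^{-1}L$ has modulus at least $2\pi/\sqrt{AC}$. Bessel's inequality therefore gives

$$
\|V-V^{\rm sl}\|\le\|U^{\rm aw}\|\lesssim\|LU\|\lesssim\varepsilon^{1-\sigma}. \tag{13}
$$

Take $c=\int q(0)$. By Poincaré's inequality and the definition of $L$,

$$
\|q(0)-c\|\lesssim\|\nabla q(0)\|\le\|LU(0)\|+\eta\|h(0)\|\lesssim\varepsilon^{1-\sigma}+\delta .
$$

Proposition 2 now yields

$$
\sup_{[0,T]}\|V-V_s\|\lesssim\delta+\varepsilon^{1-\sigma}+\|V(0)-V_s(0)\| .
$$

By (13), we may replace $V$ by $V^{\rm sl}$ on both sides. This is (b), and Theorem 1 is proved. ∎

### 5.2 The initial data used in [BKL]

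The last term in (b) is $O(\varepsilon^{1-\sigma})$ for the simple choice $V_s(0)=(h,\mathbb Pu)(0)$. This follows from (13) and $\|u-\mathbb Pu\|\lesssim\|\operatorname{div}u\|\le\|LU\|$.

To obtain (4) literally, we check the choice made in [BKL], where $A=B=C=1$. Their matching datum $V^\flat$ is obtained from $V^{\rm sl}(0)$ by keeping the mean flows and replacing each internal wave by its soundproof counterpart, as follows.

Take the internal wave with $q=e^{ik_h\cdot x}\cos k_zz$ and frequency $\omega$, where $k_h\ne0$ and $k_z\neq0$. Solving $LU=i\omega U$ gives the amplitudes of $(h,v,w)$ as

$$
\Big(\lambda\frac{\eta|k_h|^2}{k_z\omega^2},\ \ \frac{k_h}{\omega},\ \ -i\lambda\frac{|k_h|^2}{k_z\omega}\Big),\qquad \lambda=1-\frac{\omega^2}{|k_h|^2}.
$$

The soundproof counterpart has $1$ in place of $\lambda$, and $\omega_s=\operatorname{sgn}(\omega)\,\eta|k_h|/|k|$ in place of $\omega$. By (2), $\omega^2\omega_+^2=\eta^2|k_h|^2$. Hence

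$$
\lambda=1-\eta^2/\omega_+^2,\qquad \omega_s/\omega=\omega_+/|k| .
$$

By (3), both numbers are within $\eta^2/(4\pi^2)$ of $1$. So each amplitude changes by a relative amount $O(\eta^2)$, uniformly in $k$. Each Fourier mode carries just two internal waves, and they are orthogonal. Parseval's identity gives $\|V^\flat-V^{\rm sl}(0)\|_3\lesssim\eta^2$.

Since $\delta+\varepsilon^{1-\sigma}+\eta^2\le3\varepsilon^{\mu-\sigma}$, estimate (b) implies

$$
\sup_{[0,T]}\|V^{\rm sl}-V_s\|^2\lesssim\varepsilon^{2\mu-2\sigma}+\|V_s(0)-V^\flat\|^2 .
$$

If $V_s(0)=V^\flat$, this gives (4) with $\mathrm{Err}_K=0$ and $C_K$ independent of $K$. Suppose instead that only $T_KV_s(0)$ and $T_KV^\flat$ are matched, exactly or up to the error allowed in (4). Both data are bounded in $H^3$, so the remaining modes add $O(K^{-6})$ to $\mathrm{Err}_K$, and (4) holds again.

This completes the proof of the main theorem of [BKL].

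## Appendix. Acoustic waves of order one

By (13), the hypotheses of [BKL] allow only acoustic waves of size $O(\varepsilon^{1-\sigma})$. For $\nu<1/3$, that is for $\mu>\nu$, this restriction can be removed. Nothing above depends on this appendix. Steps 1 and 2 adapt the method of Métivier and Schochet [MS]. Step 3 is a form of the integration by parts in time used in [C].

**Theorem 3.** *Let $\nu<1/3$. Assume only that $\|U(0)\|_3,\|V_s(0)\|_3\le\Lambda$ and $\operatorname{div}u_s(0)=0$. There are $\varepsilon_0,T>0$, depending only on $\Lambda$ and the fixed coefficients, such that for $\varepsilon\le\varepsilon_0$ the solution of (E) exists on $[0,T]$, satisfies $\|U\|_3\lesssim1$, and obeys*

$$
\sup_{[0,T]}\|V^{\rm sl}-V_s\|\lesssim\varepsilon^{\mu-\nu}+\|V^{\rm sl}(0)-V_s(0)\| .
$$

*Proof.* Section 3.3 provides $V_s$. Work on an interval where $\|U\|_3\le N$, with $N$ to be fixed in Step 2. Let $C_N$ denote constants that may depend on $N$. Write $O_j(r)$ for a term of $H^j$ norm at most $C_Nr$. For $\varepsilon$ small in terms of $N$, we have $M=M_0+O_3(\varepsilon^\mu)$ and $M_0/2\le M\le2M_0$. The first two equations of (E) give

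$$
Da=\frac{a\operatorname{div}u}{A\varpi_0}=O_2(1),\qquad D\vartheta=O_3(\varepsilon^\mu). \tag{14}
$$

**Step 1: slow variables.** Put

$$
m=\vartheta u/C,\qquad y=\mathbb Pm,\qquad \xi=-\varepsilon A\nabla\Delta^{-1}q,\qquad b=h-\varepsilon^{-\nu}\xi_3/B,\qquad Y=(b,y).
$$

Then $\xi=O_4(\varepsilon)$, $b=h+O_4(\eta)$ and $Y=(h,\mathbb Pu)+O_3(\varepsilon^\mu)$. The first equation of (E) reads $\operatorname{div}u=-\varepsilon A\partial_tq+O_2(\varepsilon)$. Hence

$$
u=y+\partial_t\xi+O_3(\varepsilon^\mu). \tag{15}
$$

By (14) and (15), the other two equations give

$$
\begin{aligned}
B(Db-\widetilde Gbw)-\varepsilon^{-\nu}y_3&=O_3(\varepsilon^{\mu-\nu}),\\
C\partial_ty+\mathbb P(Cu\cdot\nabla m+\varepsilon^{-\nu}be_3)&=O_3(\varepsilon^\mu).
\end{aligned}\tag{16}
$$

Since $m-y$ is a gradient,

$$
\operatorname{curl}\big(u\cdot\nabla(m-y)\big)=\sum_j\nabla u_j\times\partial_j(m-y)=O_2(1).
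$$

Thus $\mathbb P(u\cdot\nabla m)=\mathbb P(u\cdot\nabla y)+O_3(1)$. Pair (16) with $Y$ in $H^3$, mollifying as for (7). The singular terms cancel, and we obtain

$$
\frac d{dt}\big(B\|b\|_3^2+C\|y\|_3^2\big)\le C_N .
$$

**Step 2: fast variables.** Let $\mathcal L=M^{-1}L$ and $W=\mathcal L^3U$. By (14), both $\mathcal L$ and

$$
[D,\mathcal L]=(DM^{-1})L+M^{-1}[u\cdot\nabla,L]
$$

are first-order spatial operators with coefficients $O_2(1)$. They therefore map $H^{j+1}$ to $H^j$ with norm at most $C_N$, for $j=0,1,2$. From (1),

$$
M\,DW+\varepsilon^{-1}LW=M\Big(\mathcal L^3F+\sum_{j=0}^2\mathcal L^j[D,\mathcal L]\mathcal L^{2-j}U\Big)=O_0(1).
$$

So (7) and (14) give $\frac d{dt}\big(\langle MU,U\rangle+\langle MW,W\rangle\big)\le C_N$.

Replacing $M$ by $M_0$ and $\eta$ by $0$ in $\mathcal L^3$ shows that

$$
W=(AC)^{-1}\big(A^{-1}\Delta\operatorname{div}u,\ 0,\ C^{-1}\Delta\nabla q\big)+O_0(\varepsilon^\mu).
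$$

Also, $\|U\|_3$ is equivalent to $\|U\|+\|\Delta\operatorname{div}u\|+\|\Delta\nabla q\|+\|(h,\mathbb Pu)\|_3$. The two energy bounds therefore give

$$
\|U(t)\|_3^2\le c_0\Lambda^2+C_N(\varepsilon^\mu+t),
$$

with $c_0\ge1$ independent of $N$. Choose $N^2=c_0\Lambda^2+1$, and then choose $\varepsilon_0$ and $T$ small. The continuation criterion gives existence on $[0,T]$ with $\|U\|_3\le N$.

**Step 3: removing transport by the sound waves.** Define

$$
\Gamma(\zeta,Y)=\big(\zeta\cdot\nabla b-\widetilde Gb\,\zeta_3,\ \mathbb P(\operatorname{curl}y\times\zeta)\big),\qquad JY=\big(-y_3/B,\ \mathbb P(be_3)/C\big).
$$

The soundproof system is $\partial_tV_s+\Gamma(u_s,V_s)+\varepsilon^{-\nu}JV_s=0$.

We have $m=u+O_3(\varepsilon^\mu)$ and $\mathbb P(m\cdot\nabla m)=\mathbb P(\operatorname{curl}y\times m)$. So (15) and (16) give

$$
\partial_tY+\Gamma(y+\partial_t\xi,Y)+\varepsilon^{-\nu}JY=O_2(\varepsilon^{\mu-\nu}).
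$$

In particular $\partial_tY=O_2(\varepsilon^{-\nu})$, and so $\Gamma(\xi,\partial_tY)=O_1(\eta)$. Set

$$
\widetilde Y=(\tilde b,\tilde y)=Y+\Gamma(\xi,Y)=Y+O_2(\varepsilon).
$$

By bilinearity of $\Gamma$,

$$
\partial_t\widetilde Y+\Gamma(\tilde y,\widetilde Y)+\varepsilon^{-\nu}J\widetilde Y=O_0(\varepsilon^{\mu-\nu}).
$$

The velocity part of $\Gamma(\tilde y,\widetilde Y)$ equals $\mathbb P(\tilde y\cdot\nabla\tilde y)$.

Let $X=\widetilde Y-V_s$, and pair its equation with $\operatorname{diag}(B,C,C,C)X$. The term with $J$ vanishes. So does the term $\tilde y\cdot\nabla X$, because $\operatorname{div}\tilde y=0$. The remaining terms $(\tilde y-u_s)\cdot\nabla V_s$ and $\widetilde G(\tilde b\tilde y_3-h_sw_s)$ have norm $\lesssim\|X\|$. By Gronwall's inequality,

$$
\sup_{[0,T]}\|X\|\lesssim\|X(0)\|+\varepsilon^{\mu-\nu}.
$$

**Step 4: identifying the slow part.** By (2) and (3), all non-acoustic eigenvalues are $O(\eta)$. Hence $\operatorname{div}u^{\rm sl}=O_0(\eta)$. By (3), $U^{\rm aw}=M_0^{-1}LU'$ for some $U'=O_1(1)$. The form of $L$ then gives $(h^{\rm aw},\mathbb Pu^{\rm aw})=O_0(\eta)$. Consequently

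$$
V^{\rm sl}=(h,\mathbb Pu)+O_0(\eta)=\widetilde Y+O_0(\varepsilon^\mu),
$$

and the theorem follows from Step 3. ∎

## References

[BK] G. Browning and H.-O. Kreiss, *Problems with different time scales for nonlinear partial differential equations*, SIAM J. Appl. Math. 42 (1982).

[BKL] D. Bresch, R. Klein and X. Liu, *The soundproof model of an acoustic–internal waves system with low stratification*, J. Math. Fluid Mech. 24 (2022); arXiv:2208.03180. Theorem numbers refer to the arXiv version.

[C] B. Cheng, *Improved accuracy of incompressible approximation of compressible Euler equations*, arXiv:1402.0267 (2014).

[CJS] B. Cheng, Q. Ju and S. Schochet, *Three-scale singular limits of evolutionary PDEs*, Arch. Ration. Mech. Anal. 229 (2018); arXiv:1903.05813.

[DDM] V. Duchêne, A. Duran and K. Msheik, *Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems*, arXiv:2606.01913 (2026).

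[K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Ration. Mech. Anal. 58 (1975).

[KM] S. Klainerman and A. Majda, *Compressible and incompressible fluids*, Comm. Pure Appl. Math. 35 (1982).

[LL] Q. Lin and X. Liu, *Rigorous justification of the hydrostatic-incompressible approximation for weakly stratified isothermal flow*, arXiv:2607.27477 (2026).

[M] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables*, Springer, 1984.

[MS] G. Métivier and S. Schochet, *The incompressible limit of the non-isentropic Euler equations*, Arch. Ration. Mech. Anal. 158 (2001).

[SX] S. Schochet and X. Xu, *Toward uniform existence and convergence theorems for three-scale systems of hyperbolic PDEs with general initial data*, Comm. Partial Differential Equations 47 (2022), 2401–2443.
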